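\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\oA}{\mathrm{A}}
\newcommand{\oB}{\mathrm{B}}
\newcommand{\oK}{\mathrm{K}}
\newcommand{\oL}{\mathrm{L}}
\newcommand{\oN}{\mathrm{N}}
\newcommand{\oQ}{\mathrm{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cb}{\mathsf{b}}
\newcommand{\cc}{\mathsf{c}}
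\newcommand{\sx}{\mathsf{x}}
\newcommand{\sg}{\mathsf{g}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Global branches and exchange of stability of spots and lanes
for an ant active matter PDE model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rakotomalala and de Wit constructed small-amplitude stationary spots and
lanes for a kinetic model of ant trail formation, assuming small
translational and rotational diffusion and a non-Pythagorean wave number.
We remove these assumptions and the restriction to small amplitude. For
all parameters and every wave vector $\vk\in\Z^2\setminus\{0\}$, we give
an explicit threshold $\chi^\vk$ and prove that both a spot and a lane
exist for every interaction strength $\chi>\chi^\vk$. Each type forms a
continuum which starts at $\chi^\vk$ and reaches $\chi=\infty$. We also
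prove that the mode $\vk$ is linearly unstable exactly when
$\chi>\chi^\vk$, so both patterns exist throughout the unstable regime.
Finally, for small rotational diffusion, we find an explicit regime in
which the first bifurcating lanes are stable and the spots are unstable.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stationary probability densities of the system
\begin{subequations}\label{eq:pde}
\begin{align}
\partial_t f&=\sigma_x\Delta_x f+\sigma_\theta\partial_{\theta\theta}f
 -\lambda v\cdot\nabla_x f-\chi\,\partial_\theta(\oB[f]f),\\
\oB[f]&=v^\perp\cdot\nabla_x c+\tau\,v^\perp\cdot(\nabla_x^2c)\,v,\\
\gamma c-\sigma_c\Delta_x c&=\rho:=\int f\,\dd\theta .
\end{align}
\end{subequations}
Here $(x,\theta)\in\T^2_1\times\T_{2\pi}$, $v=(\cos\theta,\sin\theta)$ and
$v^\perp=\partial_\theta v$. The constants
$\sigma_x,\sigma_\theta,\sigma_c,\gamma,\lambda>0$ and $\tau\ge0$ are
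arbitrary unless we say otherwise, and $\chi>0$ is the bifurcation
parameter.

\textbf{Introduction of the model.}
System \eqref{eq:pde} is due to Bertucci, Rakotomalala and Toma\v{s}evi\'c
\cite{BRT}. It is a first-order expansion of the look-ahead model studied
by Bruna, Burger and de Wit \cite{BBW}. Ants move with speed $\lambda$,
deposit a pheromone $c$, and turn towards its gradient as sensed at a
distance $\tau$ ahead. Simulations of these models show two kinds of
steady pattern, aggregation \emph{spots} and bidirectional \emph{lanes}.
Spots are seen for small $\tau$ and lanes for large $\tau$.

\textbf{State of the art.}
Rakotomalala and de Wit proved in \cite{RW1} that there is a global
attractor, that the homogeneous state is globally stable for small $\chi$,
and that it is unstable under an inviscid criterion when $\sigma_x$ and
$\sigma_\theta$ are small. For a different active particle model with
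small rotational diffusion, a sharp linear threshold was found in
\cite{CEG}.

The closest work, and to our knowledge the only existence result for
patterns in \eqref{eq:pde}, is \cite{RW2}. Its Theorem~3.1 gives a local
curve of lanes and a local curve of spots at the wave vector $(k,0)$ under
four assumptions: $k$ is not the hypotenuse of a Pythagorean triple,
$k\sigma_x/\lambda$ is small, $\sigma_\theta$ is small, and $\tau$ avoids
two values. The solutions have small amplitude, so $\chi$ stays near the
bifurcation point. In the same regime, \cite{RW2} shows for $k=1$ and
small $\tau$ that the lanes are unstable and that the spots are stable
under symmetric perturbations. It leaves open the exchange of stability
between the two patterns as $\tau$ grows.

We prove existence without any of the four assumptions, for all wave
vectors, and for every $\chi$ beyond the bifurcation point. We also prove
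that the exchange of stability occurs, at the first bifurcation, when
$\sigma_\theta$ is small and $\lambda\le\pi\sigma_x$.

\textbf{Structure of the paper.}
Section~\ref{sec:prelim} sets up a fixed point equation and its symmetry
classes, and Section~\ref{sec:main} states the results. In
Section~\ref{sec:lin} we express the dispersion relation through a
continued fraction, following the method of Meshalkin and Sinai for
Kolmogorov flow \cite{MS}. This replaces the perturbation argument in
$\sigma_\theta$ of \cite{RW1,RW2}. Section~\ref{sec:bif} constructs the
solutions by bifurcation and degree theory, and Section~\ref{sec:stab}
treats their stability. Two computations are postponed to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and functional equation}

Let $H^m_0$ be the space of real functions in
$H^m(\T^2_1\times\T_{2\pi})$ with zero mean. From now on $f$ is the
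deviation from the homogeneous state, and $\tilde f=\frac1{2\pi}+f$ is the
density. Note that $\oB[\tilde f]=\oB[f]$. The elliptic operator
\[
\oA=\sigma_x\Delta_x+\sigma_\theta\partial_{\theta\theta}
-\lambda v\cdot\nabla_x
\]
satisfies $\langle\oA f,f\rangle=-\sigma_x\|\nabla_xf\|_{L^2}^2
-\sigma_\theta\|\partial_\theta f\|_{L^2}^2$, so it is an isomorphism
$H^{m+2}_0\to H^m_0$. The stationary problem is therefore
\begin{equation}\label{eq:fix}
f=\chi\oN(f),\qquad \oN(f)=\oK f+\oQ(f,f),\qquad f\in H^2_0,
\end{equation}
where $\oK f=\frac1{2\pi}\oA^{-1}\partial_\theta\oB[f]$ and
$\oQ(f,g)=\oA^{-1}\partial_\theta(\oB[f]g)$.

For $m\ge2$, the space $H^m$ is an algebra on which $\oB$ is bounded.
Hence $\oK$ and $\oQ$ are bounded from $H^m_0$ to $H^{m+1}_0$. In
particular $\oN$ is a compact polynomial map of $H^2_0$, and solutions of
\eqref{eq:fix} are smooth. If a solution has constant $\rho$, then
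$\oB[f]=0$ and so $f=0$. Thus \emph{every nonzero solution has a
nonconstant spatial density}. The linearization of \eqref{eq:pde} at the
homogeneous state is
\[
\oL_\chi=\oA-\tfrac{\chi}{2\pi}\partial_\theta\oB=\oA(I-\chi\oK).
\]
It is sectorial and has compact resolvent.

\subsection{Symmetries of the equation}

We view $f$ as a function of $(x,v)\in\R^2\times S^1$, and let $O(2)$ act
on $x$ and $v$ simultaneously. Let $\cL$ be a subgroup of $\Z^2$, and let
$\cG\subset O(2)$ be a finite group which contains $-I$ and preserves
$\cL$. We write $X(\cL,\cG)$ for the closed subspace of $\cG$-invariant
functions in $H^2_0$ whose Fourier modes in $x$ lie in $\cL$. The group
$\cG$ need not preserve $\Z^2$. Such spaces are a standard tool for planar
patterns \cite{DG,GSS}.

\begin{lem}
The maps $\oK$ and $\oN$ send $X(\cL,\cG)$ into itself.
\end{lem}

\begin{proof}
We have $\oB[f]=\partial_\theta\Phi$ with
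$\Phi=v\cdot\nabla_xc+\frac\tau2v\cdot(\nabla^2_xc)v$. So the interaction
term is $\operatorname{div}_v(\tilde f\,\nabla_v\Phi)$, with gradient and
divergence on $S^1$. This expression, the operator $\oA$ and the equation
for $c$ all commute with $O(2)$. The linear operators act mode by mode in
$x$, and products preserve $\cL$.
\end{proof}

For $\vk\in\Z^2\setminus\{0\}$, let $\vk^\perp$ be its rotation by
$\pi/2$. With $C_4$ the group of quarter turns, put
\begin{align*}
\cL^\Lambda_\vk&=\Z\vk, &
X^\Lambda_\vk&=X(\cL^\Lambda_\vk,\{\pm I\}),\\
\cL^\Xi_\vk&=\Z\vk+\Z\vk^\perp, &
X^\Xi_\vk&=X(\cL^\Xi_\vk,C_4).
\end{align*}
Let $\hat X^\Lambda_\vk$ and $\hat X^\Xi_\vk$ be the subspaces obtained by
adding to the group the reflection across $\R\vk$. Two facts hold for both
$*=\Lambda$ and $*=\Xi$. If $0\ne\vl\in\cL^*_\vk$, then
$X^*_\vl\subset X^*_\vk$. Also, the shortest nonzero vectors of
$\cL^*_\vk$ form a single orbit, that of $\vk$.

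\begin{definition}
A \textbf{$\vk$-lane} is a nonzero solution of \eqref{eq:fix} in
$X^\Lambda_\vk$. A \textbf{$\vk$-spot} is a nonzero solution in
$X^\Xi_\vk$. They are \textbf{mirror symmetric} if they lie in
$\hat X^\Lambda_\vk$ or $\hat X^\Xi_\vk$, respectively.
\end{definition}

A $\vk$-lane depends on $x$ only through $\vk\cdot x$. The spatial density
of a spot is nonconstant and invariant under quarter turns, so a spot is
never a lane. For $\vk=(k,0)$, lanes do not depend on $x_2$, and mirror
symmetric spots are swap symmetric in the sense of \cite{RW2}.

\section{Statement of the Main Result}\label{sec:main}

For $y>0$ define
\begin{equation}\label{eq:cf}
t(y)=\cfrac{\lambda^2y/4}{\sigma_xy+2^2\sigma_\theta+
\cfrac{\lambda^2y/4}{\sigma_xy+3^2\sigma_\theta+\cdots}}\,,
\end{equation}
which converges by Lemma~\ref{lem:cf}. The \textbf{threshold} of
$\vk\in\Z^2\setminus\{0\}$ is $\chi^\vk=\mathcal X(4\pi^2|\vk|^2)$, where
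\begin{equation}\label{eq:thr}
\mathcal X(y)=(\gamma+\sigma_cy)\,
\frac{\lambda^2+2\sigma_x\big(\sigma_xy+\sigma_\theta+t(y)\big)}
{\lambda+2\tau\,t(y)} .
\end{equation}
Since $0<t<\lambda^2/(4\sigma_x)$, the threshold is comparable to
$|\vk|^4$.

\begin{definition}
The vector $\vk$ is \textbf{non-resonant} if $\chi^\vn\neq\chi^\vk$
whenever $|\vn|\ne|\vk|$.
\end{definition}

This holds for all but finitely many values of $\tau$
(Lemma~\ref{lem:res}). In Section~\ref{sec:lin} we define functions
$\phi^\vk\in\ker\oL_{\chi^\vk}$ whose spatial density is a positive
multiple of $\cos(2\pi\vk\cdot x)$.

\begin{thm}\label{thm:main}
Let $\sigma_x,\sigma_\theta,\sigma_c,\gamma,\lambda>0$, $\tau\geq0$ and
$\vk\in\Z^2\setminus\{0\}$ be arbitrary.
\begin{enumerate}
\item[(i)] For every $\chi>\chi^\vk$ there are a mirror symmetric
$\vk$-lane and a mirror symmetric $\vk$-spot.
\item[(ii)] For $*\in\{\Lambda,\Xi\}$, let $\mathcal C^*_\vk$ be the
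connected component of $(0,\chi^\vk)$ in the closure of the set of
solutions $(f,\chi)$ with $0\neq f\in X^*_\vk$. The projection of
$\mathcal C^*_\vk$ on the $\chi$-axis contains $[\chi^\vk,\infty)$.
\item[(iii)] An analytic curve of $\vk$-lanes and an analytic curve of
$\vk$-spots bifurcate from $(0,\chi^\vk)$. If $\vk$ is non-resonant, then
for each $\vl\in\Z^2$ with $|\vl|=|\vk|$ there is an analytic curve of
solutions
\[
f_\varepsilon=\varepsilon(\phi^\vk+\phi^\vl)+O(\varepsilon^2),\qquad
\chi_\varepsilon=\chi^\vk+O(\varepsilon).
\]
It consists of mirror symmetric $\vk$-lanes if $\vl=\pm\vk$, and of mirror
symmetric $\vk$-spots if $\vl=\pm\vk^\perp$.
\end{enumerate}
For all these solutions, $\frac1{2\pi}+f$ is a smooth positive probability
density.
\end{thm}

The thresholds also describe the linear instability completely.

\begin{thm}\label{thm:spec}
For all parameters, the eigenvalues of $\oL_\chi$ with nonnegative real
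part are real and semisimple. The mode $\vk\neq0$ carries exactly one of
them, counted with multiplicity, if $\chi\ge\chi^\vk$, and none otherwise.
This eigenvalue is zero if and only if $\chi=\chi^\vk$. The mode $0$
carries none.
\end{thm}

\begin{cor}
Whenever $\oL_\chi$ has an eigenvalue with positive real part, system
\eqref{eq:pde} has both a stationary lane and a stationary spot. For large
$\chi$ it has lanes in at least $C\sqrt\chi$ different directions, with
$C>0$ independent of $\chi$.
\end{cor}

The first claim combines the two theorems. For the second, apply
Theorem~\ref{thm:main}(i) to the primitive vectors with
$|\vk|\le C'\chi^{1/4}$, for a small constant $C'$.

For the stability result, put
\[
s=\frac{2\pi\sigma_x}{\lambda},\qquad \eta=\frac{\lambda\tau}{\sigma_x},
\qquad \chi_*=\chi^{(1,0)}.
\]
We say that \textbf{spots are selected} if the following holds for all
sufficiently small $\sigma_\theta>0$, the other parameters being fixed:
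\begin{itemize}
\item $\chi^\vn>\chi_*$ for all $|\vn|>1$;
\item the lane and spot curves of Theorem~\ref{thm:main}(iii) at
$\vk=(1,0)$ are supercritical;
\item near the bifurcation point, the set of translates of each spot is
asymptotically stable for \eqref{eq:pde} in $H^2_0$, and the lanes are
unstable.
\end{itemize}
We say that \textbf{lanes are selected} if the same holds with the two
patterns exchanged.

\begin{thm}\label{thm:stab}
Let $\gamma,\sigma_c>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $0\le\eta<1/(1+2s^2)$, then spots are selected.
\item[(b)] If $s\ge2$ and $\eta\ge2$, then lanes are selected.
\item[(c)] Let $\eta_*=2\sqrt3-2$. For each positive $\eta\neq\eta_*$
there is $s_0(\eta)$ such that, for $s\ge s_0(\eta)$, spots are selected
if $\eta<\eta_*$ and lanes are selected if $\eta>\eta_*$.
\end{enumerate}
\end{thm}

We make three comments on these statements.

First, Theorem~\ref{thm:main}(iii) treats Pythagorean wave numbers and
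non-integer radii like all others. At $|\vk|=5$, for instance, it gives
six lane curves and fifteen two-mode curves in the non-resonant case.
Theorem~\ref{thm:stab}(a) extends the stability result of \cite{RW2} from
small $s$ to all $s$, and to perturbations without symmetry. By (a) and
(b), if $s\geq2$ and $\sigma_\theta$ is small, increasing $\tau$ alone
transfers stability from spots to lanes.

Second, resonances do occur. By \eqref{eq:inviscid} below, letting
$\sigma_\theta\to0$ and then $\sigma_x\to0$ gives
$\chi^\vk\to\lambda(\gamma+\sigma_cq^2)/(1+\tau q)$, with $q=2\pi|\vk|$.
So if $\gamma>8\pi^2\sigma_c$ and the diffusions are small, then
$\chi^{(2,0)}-\chi^{(1,0)}$ changes sign as $\tau$ grows. The monotonicity
in $k$ used in the proof of \cite[Theorem~4.1]{RW2} thus fails for large
$\tau$, and we replace it by Lemma~\ref{lem:shape}. At a resonance our
local curves may start from a higher harmonic of $\vk$, and we do not
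claim that the local spot curve is swap symmetric. Parts (i) and (ii) are
not affected.

Third, we do not control the minimal period of a solution far from the
bifurcation point. A $\vk$-lane may also be a $2\vk$-lane, and
$\mathcal C^*_\vk$ may pass through other points $(0,\chi^\vn)$. Stability
is proved only near the first bifurcation and for small $\sigma_\theta$.

\section{Linearized Operator}\label{sec:lin}

\subsection{Partial Fourier decomposition}

Fix $\vk\ne0$ and measure $\theta$ from the direction of $\vk$. Put
$q=2\pi|\vk|$, $a=\lambda q/2$, $E=\gamma+\sigma_cq^2$, and
\[
\beta(\theta)=q\sin\theta\,(\tau q\cos\theta-i),\qquad
\sM(z)=z+2ia\cos\theta-\sigma_\theta\partial_{\theta\theta}.
\]
On functions $u(\theta)e^{2\pi i\vk\cdot x}$, the operators $\oA$ and
$\oB$ act by
\begin{equation}\label{eq:modes}
\oA:\ u\mapsto-\sM(\sigma_xq^2)u,\qquad
\oB:\ u\mapsto\frac{\beta}{E}\int u\,\dd\theta .
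\end{equation}
For $\Real z>0$, the inequality
$\Real\int\bar u\,\sM(z)u\ge\Real z\,\|u\|_{L^2}^2$ shows that $\sM(z)$ is
invertible, with $\|\sM(z)^{-1}\|_{L^2\to L^2}\le1/\Real z$. Define
\[
w=\sM(z)^{-1}1,\qquad U=-\tfrac1{2\pi}\sM(z)^{-1}\beta',\qquad
D(z)=\int U\,\dd\theta .
\]
Integration by parts gives $\int\sM(z)^{-1}g=\int wg$ for every $g$.

The function $w$ is even. It solves a linear differential equation with
entire coefficients, so it is entire. We can thus write
$w=\sum_{n\in\Z}(-i)^{|n|}w_{|n|}e^{in\theta}$, where $w_n$ decays faster
than any exponential. With $d_n=z+\sigma_\theta n^2$, the equation for $w$
becomes
\begin{equation}\label{eq:rec}
d_0w_0+2aw_1=1,\qquad a(w_{n-1}-w_{n+1})=d_nw_n\quad(n\ge1).
\end{equation}

\begin{lem}\label{lem:cf}
For $\Real z>0$, no $w_n$ vanishes. The ratios $t_n=aw_n/w_{n-1}$ have
positive real part and satisfy $t_n=a^2/(d_n+t_{n+1})$. Each $t_n$ is the
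limit of the truncations of the resulting continued fraction. Moreover,
\begin{equation}\label{eq:D}
D(z)=\frac{q^2(\lambda+2\tau t_2)}
{2z(z+\sigma_\theta+t_2)+\lambda^2q^2},
\end{equation}
and the denominator does not vanish.
\end{lem}

\begin{proof}
Multiply \eqref{eq:rec} by $\bar w_n$, take real parts and sum. This gives
\begin{equation}\label{eq:J}
J_n:=a\Real(w_{n-1}\bar w_n)=\sum_{m\ge n}(\Real d_m)|w_m|^2
\qquad(n\geq1).
\end{equation}
If $J_n=0$, then $w_m=0$ for $m\geq n$. By \eqref{eq:rec} all $w_m$ would
then vanish, which contradicts the first equation. So $J_n>0$, whence
$w_n\neq0$ and $\Real t_n>0$. The recursion for $t_n$ follows from
\eqref{eq:rec}.

Let $t_n^N$ satisfy the same recursion for $n\le N$, with $t^N_{N+1}=0$.
Both $|t_n|$ and $|t_n^N|$ are at most $a^2/(\sigma_\theta n^2)$, and
\[
t_n-t^N_n=-a^{-2}\,t_nt_n^N\,(t_{n+1}-t^N_{n+1}).
\]
Iterating this identity shows that $t^N_n\to t_n$ as $N\to\infty$.

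Since $\beta'=-iq\cos\theta+\tau q^2\cos2\theta$, we have
\[
D=-\frac1{2\pi}\int w\beta'\,\dd\theta=qw_1+\tau q^2w_2
=qw_1\Big(1+\frac{2\tau t_2}{\lambda}\Big).
\]
Finally $aw_0=(d_1+t_2)w_1$, so the first equation in \eqref{eq:rec} reads
$a/w_1=z(d_1+t_2)+2a^2$. This proves \eqref{eq:D}.
\end{proof}

In particular $t_2$ is holomorphic in $z$, and it is positive for real
$z>0$. At $z=\sigma_xq^2$ we have $t_2=t(q^2)$, and therefore
\begin{equation}\label{eq:Dchi}
D(\sigma_xq^2)=E/\chi^\vk>0 .
\end{equation}
The next lemma is what excludes oscillatory instabilities. Its proof is in
Appendix~\ref{app:sign}.

\begin{lem}\label{lem:sign}
If $\Real z>0$ and $\Imag z>0$, then $\Imag(zt_2)\ge0$ and
$\Imag t_2\le0$.
\end{lem}

\subsection{Spectral Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The operator $\oL_\chi$ acts mode by mode. On the mode $0$ it is
$\sigma_\theta\partial_{\theta\theta}$, restricted to functions of zero
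mean, and its eigenvalues are negative.

Let $\vk\ne0$, $\Real\mu\ge0$ and $z=\mu+\sigma_xq^2$. By
\eqref{eq:modes}, the equation $\oL_\chi u=\mu u$ on the mode $\vk$ is
equivalent to $u=\frac\chi EU\int u$. So $\mu$ is an eigenvalue if and
only if $\chi D(z)=E$, and the eigenspace is then spanned by $U$.
Multiplying $1-\chi D/E$ by the denominator in \eqref{eq:D} turns this
condition into $\mathcal H(z)=0$, where
\[
\mathcal H(z)=2z(z+\sigma_\theta)+2zt_2+\lambda^2q^2
-\frac{\chi q^2}{E}(\lambda+2\tau t_2).
\]
For $z=p+i\omega$ with $p,\omega>0$, Lemma~\ref{lem:sign} gives
\[
\Imag\mathcal H(z)\ge2\omega(2p+\sigma_\theta).
\]
Since $\mathcal H$ is real on $(0,\infty)$, all its zeros in $\Real z>0$
are real. Letting $\omega\to0$ gives
$\mathcal H'(p)\ge4p+2\sigma_\theta$. By \eqref{eq:Dchi},
$\mathcal H(\sigma_xq^2)$ has the sign of $\chi^\vk-\chi$. Hence
$\mathcal H$ has a zero in $[\sigma_xq^2,\infty)$ exactly when
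$\chi\geq\chi^\vk$. This zero is unique, and it equals $\sigma_xq^2$
exactly when $\chi=\chi^\vk$.

At the zero, $\mathcal H'>0$ implies $D'<0$. Differentiating the
definition of $D$, we get
\begin{equation}\label{eq:nu}
\int wU\,\dd\theta=-D'(z)>0 .
\end{equation}
On the other hand, $\int w\,(\oL_\chi-\mu)u=-(1-\chi D/E)\int u=0$ for
every $u$. So $U$ is not in the range of $\oL_\chi-\mu$, and $\mu$ is
algebraically simple on this mode.
\end{proof}

We now return to a fixed origin for $\theta$. Let $U_\vk$ be the function
$U$ at $z=\sigma_xq^2$, evaluated at $\theta-\arg\vk$, and put
\[
\varphi_\vk=U_\vk(\theta)e^{2\pi i\vk\cdot x},\qquad
\phi^\vk=\varphi_\vk+\varphi_{-\vk}.
\]
For real $z$, the function $U$ is even and
$\overline{U(\theta)}=U(\theta+\pi)$, by uniqueness. Hence
$\overline{\varphi_\vk}=\varphi_{-\vk}$. Also, an orthogonal map sending
$\vk$ to $\vl$ sends $\varphi_\vk$ to $\varphi_\vl$.

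\begin{prop}\label{prop:mult}
The nonzero eigenvalues of $\oK$ on $X(\cL,\cG)$ are the numbers
$1/\chi^\vn$ with $\vn\in\cL\setminus\{0\}$, and they are semisimple. A
basis of the eigenspace of $1/\chi$ is given by the sums
$\sum_{\vn\in\mathcal O}\varphi_\vn$, where $\mathcal O$ runs over the
$\cG$-orbits in $\{\vn\in\cL\setminus\{0\}:\chi^\vn=\chi\}$.
\end{prop}

\begin{proof}
The operator $\oK$ vanishes on the mode $0$. On the mode $\vn\neq0$ it is
the rank one operator $u\mapsto E^{-1}U_\vn\int u$, whose trace is
$1/\chi^\vn\neq0$ by \eqref{eq:Dchi}. So the generalized eigenspace of
$1/\chi$ is spanned by the eigenfunctions $\varphi_\vn$ with
$\chi^\vn=\chi$. A combination of them is real and $\cG$-invariant exactly
when its coefficients are real and constant on orbits, because
$-I\in\cG$.
\end{proof}

\subsection{Ordering of the thresholds}

\begin{lem}\label{lem:shape}
The function $t$ is nondecreasing. If $0<y_1<y_2<y_3$, then
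\[
\mathcal X(y_2)<\max\{\mathcal X(y_1),\mathcal X(y_3)\}.
\]
\end{lem}

\begin{proof}
Take $q^2=y$ and $z=\sigma_xy$. We claim that the truncations $t^N_n$ and
the quotients $y/t_n^N$ are concave in $y>0$ for $n\le N$. Indeed,
\[
\frac{y}{t^N_n}=\frac4{\lambda^2}
\big(\sigma_xy+\sigma_\theta n^2+t^N_{n+1}\big),\qquad
t^N_n=\frac{\lambda^2}{4}
\Big(\sigma_x+\frac{\sigma_\theta n^2}{y}+\frac{t^N_{n+1}}{y}\Big)^{-1}.
\]
A harmonic mean of positive concave functions is concave, so the claim
follows by downward induction on $n$.

In the limit, $t$ and $y/t$ are positive and concave on $(0,\infty)$. Thus
$t$ is nondecreasing. Moreover $yt=y^2/(y/t)$ is convex, since
$(y,u)\mapsto y^2/u$ is convex for $u>0$ and decreasing in $u$.

Let $\chi=\max\{\mathcal X(y_1),\mathcal X(y_3)\}$. Then
$\mathcal X(y)-\chi$ has the sign of
\[
(\gamma+\sigma_cy)(\lambda^2+2\sigma_x\sigma_\theta+2\sigma_x^2y)
+2\sigma_x\sigma_c\,yt+2(\sigma_x\gamma-\chi\tau)\,t-\chi\lambda .
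\]
This function is strictly increasing if $\chi\tau\le\sigma_x\gamma$, and
strictly convex otherwise. It is nonpositive at $y_1$ and $y_3$, hence
negative at $y_2$.
\end{proof}

\begin{lem}\label{lem:res}
Fix $\vk$ and all parameters except $\tau$. Then $\vk$ is non-resonant for
$\tau=0$ and for all but finitely many $\tau>0$.
\end{lem}

\begin{proof}
Write $\chi^\vn=P_\vn/(\lambda+2\tau t_\vn)$ as in \eqref{eq:thr}. The
numbers $P_\vn$ and $t_\vn$ do not depend on $\tau$, and $P_\vn$ increases
strictly to infinity with $|\vn|$. For $|\vn|\ne|\vk|$, the equation
$\chi^\vn=\chi^\vk$ is affine in $\tau$ after clearing denominators, and
it fails at $\tau=0$. So it has at most one solution. A solution
$\tau\geq0$ forces
$P_\vn/P_\vk\le\max\{1,t_\vn/t_\vk\}\le\lambda^2/(4\sigma_xt_\vk)$, which
leaves finitely many $\vn$.
\end{proof}

\section{Analysis of Bifurcation Curves}\label{sec:bif}

Let $X$ be one of the spaces $X(\cL,\cG)$, and let
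$\mathcal S(X)\subset X\times\R$ be the closure of the set of solutions of
\eqref{eq:fix} with $f\neq0$. By the implicit function theorem,
$(0,\chi)\in\mathcal S(X)$ is possible only if $I-\chi\oK$ is not
invertible on $X$.

Suppose that $1/\chi_0$ is an algebraically simple eigenvalue of $\oK$ on
$X$, with eigenfunction $\phi$. We use two classical theorems.
\begin{itemize}
\item[(CR)] There is an analytic curve of solutions in $X\times\R$ with
$f_\varepsilon=\varepsilon\phi+O(\varepsilon^2)$ and
$\chi_\varepsilon=\chi_0+O(\varepsilon)$. See \cite{CR}, and
\cite[Chapter~8]{BT} for analyticity.
\item[(R)] The component of $(0,\chi_0)$ in $\mathcal S(X)$ is unbounded
or contains a point $(0,\chi_1)$ with $\chi_1\ne\chi_0$. See \cite{Rab}.
\end{itemize}

\subsection{Local curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $*\in\{\Lambda,\Xi\}$. Among the nonzero $\vn\in\cL^*_\vk$ with
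$\chi^\vn=\chi^\vk$, choose one of maximal length. By
Proposition~\ref{prop:mult}, $1/\chi^\vk$ is a simple eigenvalue on
$X^*_\vn\subset X^*_\vk$. Now (CR) gives the first claim.

Let $\vk$ be non-resonant and $|\vl|=|\vk|$. If $\vl=\pm\vk$ or
$\vl=\pm\vk^\perp$, apply (CR) in $\hat X^\Lambda_\vk$ or
$\hat X^\Xi_\vk$, where the eigenvalue is simple. Otherwise take
$\cL=\Z\vk+\Z\vl$, and let $\cG$ be generated by $-I$ and the reflection
that exchanges $\vk$ and $\vl$. It suffices to show that the orbit
$\{\pm\vk,\pm\vl\}$ contains all vectors of length $|\vk|$ in $\cL$.

Let $\alpha$ be the angle between $\vk$ and $\vl$, and suppose that
$|m\vk+n\vl|=|\vk|$ with $mn\ne0$. Then $m^2+n^2+2mn\cos\alpha=1$. Since
$|\cos\alpha|<1$, this forces $|m|=|n|$, and so
$|\sin\alpha|=\sqrt{4m^2-1}/(2m^2)$ is irrational. But
$|\sin\alpha|=|\det(\vk,\vl)|/|\vk|^2$ is rational, a contradiction.
\end{proof}

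\subsection{A priori bounds}

The spatial density can be estimated without any information on the
angular drift. This observation comes from the evolution problem
\cite{BBW,RW1}.

\begin{prop}\label{prop:bound}
Let $f$ solve \eqref{eq:fix} with $0\le\chi\le\bar\chi$. Then $\tilde f>0$
and $\|f\|_{H^2}\le C(\bar\chi)$.
\end{prop}

\begin{proof}
With $\oB=\oB[f]$ frozen, $\tilde f$ lies in the kernel of a uniformly
elliptic Fokker--Planck operator with smooth coefficients on a torus. By
the strong maximum principle and the Krein--Rutman theorem, this kernel is
spanned by a positive function. Since $\int\tilde f=1$, we get
$\tilde f>0$.

Let $\rho=\int\tilde f\,\dd\theta$ and
$\mathbf p=\int v\tilde f\,\dd\theta$. Integrating the equation in
$\theta$ gives
\[
\sigma_x\Delta\rho=\lambda\operatorname{div}\mathbf p,\qquad
|\mathbf p|\le\rho,\qquad\|\rho\|_{L^1}=1 .
\]
Testing with $\rho$ yields
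$\sigma_x\|\nabla\rho\|_{L^2}\le\lambda\|\rho\|_{L^2}$. On a torus of any
dimension, for each $\delta>0$,
\begin{equation}\label{eq:ehr}
\|g\|_{L^2}\le\delta\|\nabla g\|_{L^2}+C_\delta\|g\|_{L^1}.
\end{equation}
So $\rho$ is bounded in $H^1\subset L^4$, and then in $W^{1,4}$ by the
Calder\'on--Zygmund estimate. Hence $c$ is bounded in
$W^{3,4}\subset C^2$. This gives
$\|\oB\|_{L^\infty}+\|\partial_\theta\oB\|_{L^\infty}\le C$, with $C$
independent of $\chi$.

Testing the full equation with $\tilde f$, we find
\[
\sigma_x\|\nabla_x\tilde f\|_{L^2}^2
+\sigma_\theta\|\partial_\theta\tilde f\|_{L^2}^2
=-\frac\chi2\int(\partial_\theta\oB)\tilde f^2
\le C\bar\chi\|\tilde f\|_{L^2}^2 .
\]
By \eqref{eq:ehr}, $\tilde f$ is bounded in $H^1$. Therefore
$\oA f=\chi\partial_\theta(\oB\tilde f)$ is bounded in $L^2$.
\end{proof}

This also proves the last sentence of Theorem~\ref{thm:main}.

\subsection{Existence of Spots and Lanes}

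Fix $*\in\{\Lambda,\Xi\}$ and drop it from the notation. We first rule out
the second alternative in (R) by passing to a smaller symmetry class.
Reductions of this kind are familiar in equivariant bifurcation theory;
see for example \cite{GGK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By (iii), $(0,\chi^\vk)\in\mathcal S(X_\vk)$. Suppose that its component
$\mathcal C$ is bounded. Then the set of nonzero $\vl\in\cL_\vk$ with
$(0,\chi^\vl)\in\mathcal C$ is finite and nonempty. Choose such an $\vl$
of maximal length.

If $\vn\in\cL_\vl$ is longer than $\vl$, then
$(0,\chi^\vn)\notin\mathcal C$, and in particular $\chi^\vn\ne\chi^\vl$.
So $1/\chi^\vl$ is a simple eigenvalue on $X_\vl$. The component of
$(0,\chi^\vl)$ in $\mathcal S(X_\vl)$ is contained in $\mathcal C$, hence
bounded. By (R), it contains a point $(0,\chi^\vn)$ with $\vn\in\cL_\vl$
and $\chi^\vn\ne\chi^\vl$. Then $|\vn|>|\vl|$, which contradicts the
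choice of $\vl$.

Thus $\mathcal C$ is unbounded. The set $\mathcal S(X_\vk)$ has no point
with $\chi=0$, so $\chi>0$ on $\mathcal C$. By
Proposition~\ref{prop:bound}, $\chi$ is unbounded above on $\mathcal C$.
The claim follows by connectedness.
\end{proof}

Part (i) needs a separate argument. The continuum might cross a given
level $\chi$ only at $f=0$, and the spots on it need not be mirror
symmetric. We use the Leray--Schauder degree \cite{Dei}. Recall that, for
a compact linear operator $\mathrm T$ with $I-\mathrm T$ invertible, the
degree of $I-\mathrm T$ on a ball about $0$ is $(-1)^m$, where $m$ is the
total multiplicity of the eigenvalues of $\mathrm T$ in $(1,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\vl^+=2\vl$ for lanes and $\vl^+=\vl+\vl^\perp$ for spots. In both
cases $\hat X_{\vl^+}$ and $\hat X_\vl$ are defined by the same group, so
$\hat X_{\vl^+}\subset\hat X_\vl$. Let $\chi>\chi^\vk$. The thresholds
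tend to infinity along the sequence $\vk,\vk^+,\vk^{++},\dots$, so one of
its terms $\vl$ satisfies
\[
\chi^\vl<\chi\le\chi^{\vl^+}.
\]
Write $\hat X_\vl=Y\oplus Z$, where $Y=\hat X_{\vl^+}$ and $Z$ consists of
the functions in $\hat X_\vl$ with modes in
$\cL_\vl\setminus\cL_{\vl^+}$. The map $\oN$ preserves $Y$, and $\oK$
preserves both $Y$ and $Z$.

Apart from the orbit of $\vl$, every $\vn\in\cL_\vl\setminus\cL_{\vl^+}$
is longer than $\vl^+$. Lemma~\ref{lem:shape} then gives
$\chi^\vn>\chi^{\vl^+}\ge\chi$. By Proposition~\ref{prop:mult},
$I-\chi\oK$ is invertible on $Z$ and has degree $-1$ there.

Assume that $0$ is the only solution in $\hat X_\vl$ at this $\chi$. By
Proposition~\ref{prop:bound} and the homotopy that decreases $\chi$ to
$0$, the map $I-\chi\oN$ has degree $1$ on large balls, both in
$\hat X_\vl$ and in $Y$. By excision, its index at $0$ is $1$ in both
spaces.

For $f=f_Y+f_Z$ and $0\le\delta\le1$, consider the homotopy
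\[
\mathrm G_\delta(f)=f_Y-\chi\oN(f_Y)+(I-\chi\oK)f_Z
-\delta\chi\big[\oQ(f,f)-\oQ(f_Y,f_Y)\big].
\]
We have $\mathrm G_1=I-\chi\oN$. If $\mathrm G_\delta(f)=0$, the
$Z$-component of this equation gives
$\|f_Z\|\le C(\|f_Y\|+\|f_Z\|)\|f_Z\|$. In a small ball, independent of
$\delta$, this forces $f_Z=0$. Then $f_Y=\chi\oN(f_Y)$, so $f_Y=0$.

Hence $\mathrm G_1$ and $\mathrm G_0$ have the same index at $0$. But
$\mathrm G_0$ is the product of $I-\chi\oN$ on $Y$ and $I-\chi\oK$ on $Z$,
so its index is $-1$. This contradiction gives a nonzero solution in
$\hat X_\vl\subset\hat X_\vk$.
\end{proof}

\section{Stability of the First Supercritical Branches}\label{sec:stab}

In this section all parameters except $\sigma_\theta$ are fixed. As in
\cite{RW2}, the cubic coefficients of the reduced equation are dominated
by a term of order $1/\sigma_\theta$, which comes from the mode $0$. That
term is evaluated in closed form in \cite{RW2}, and its sign is studied
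there for $s\to0$. We derive it again as a series whose signs can be read
off without taking $s$ small.

\subsection{The first unstable mode}

Let $z=\sigma_xq^2$ and $m=z+2ia\cos\theta$. For smooth $g$, the
difference $e=\sM^{-1}g-g/m$ satisfies
\[
\sM e=\sigma_\theta(g/m)'',\qquad
\sM e'=\sigma_\theta(g/m)'''-m'e .
\]
Since $\|\sM^{-1}\|_{L^2\to L^2}\le1/z$, we obtain
\begin{equation}\label{eq:conv}
\sM^{-1}g\to g/m\quad\text{in }H^1(\T_{2\pi})\quad
\text{as }\sigma_\theta\to0 .
\end{equation}
For $s>0$, put $h=\sqrt{1+s^2}$ and $r=r(s)=h-s$. Then
\begin{equation}\label{eq:poisson}
\frac1{s+i\cos\theta}=\frac1h\sum_{n\in\Z}(-ir)^{|n|}e^{in\theta},
\end{equation}
as one checks using $r^2+2sr=1$. For the mode $\vn$ we have
$z/(2a)=s|\vn|$, and so $t_2\to a\,r(s|\vn|)$. With $\zeta(s)=s\,r(s)$,
this gives
\begin{equation}\label{eq:inviscid}
\lim_{\sigma_\theta\to0}\chi^\vn
=\lambda(\gamma+4\pi^2\sigma_c|\vn|^2)\,
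\frac{1+2s^2|\vn|^2+\zeta(s|\vn|)}{1+\eta\,\zeta(s|\vn|)} .
\end{equation}

\begin{lem}\label{lem:first}
Suppose that $\eta\le1$ or $s\ge2$. There is $\delta>0$ such that
$\chi^\vn\ge(1+\delta)\chi_*$ for all $|\vn|>1$ and all small
$\sigma_\theta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:shape}, it suffices to show that the fraction in
\eqref{eq:inviscid} is larger at $|\vn|=\sqrt2$ than at $|\vn|=1$. Write
$\zeta=\zeta(s)$ and $\zeta_+=\zeta(\sqrt2s)$. Since $\zeta=s/(s+h)$ and
$r$ is decreasing, we have $\zeta<\zeta_+<\min\{\frac12,\sqrt2\zeta\}$. In
particular $1+\eta\zeta_+\le\sqrt2(1+\eta\zeta)$.

If $\eta\le1$, add the inequalities
\[
\frac{1+\zeta_+}{1+\eta\zeta_+}\geq\frac{1+\zeta}{1+\eta\zeta},\qquad
\frac{4s^2}{1+\eta\zeta_+}>\frac{2s^2}{1+\eta\zeta}.
\]
If $s\ge2$, the ratio of the two numerators is at least
$(1+4s^2)/(\frac32+2s^2)>\sqrt2$.
\end{proof}

\subsection{Coefficient equations}

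Assume the conclusion of Lemma~\ref{lem:first}. By
Theorem~\ref{thm:spec}, the only eigenvalue of $\oL_{\chi_*}$ with
nonnegative real part is $0$, and it is semisimple. With $\ve_1=(1,0)$ and
$\ve_2=(0,1)$, the kernel consists of the functions
\[
f_1=A_1\varphi_{\ve_1}+A_2\varphi_{\ve_2}+\text{c.c.},\qquad
(A_1,A_2)\in\mathbb C^2 .
\]
The operator $\oL_{\chi_*}$ is sectorial on $H^1_0$ with domain $H^3_0$,
and the nonlinearity is smooth from $H^2_0$ to $H^1_0$. So the center
manifold theorem applies in the phase space $H^2_0$
(\cite[Chapter~6]{Hen}, \cite[Chapters~2--3]{HI}). For $\chi$ near
$\chi_*$, it gives a locally invariant and locally attracting graph over
the kernel, of any prescribed finite smoothness. This graph inherits the
symmetries of the equation and contains all small equilibria. A small
compact invariant set that is asymptotically stable in the graph is
asymptotically stable in $H^2_0$.

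Below, $E$, $\beta$, $w$ and $U$ refer to $\vk=\ve_1$ and
$z=4\pi^2\sigma_x$. By \eqref{eq:nu}, $\nu=\int wU>0$. The spectral
projection is given by $A_1=\nu^{-1}\int w\hat f_{\ve_1}\dd\theta$, where
$\hat f_{\ve_1}$ is the Fourier coefficient in $x$.

Translations rotate the phases of $A_1$ and $A_2$ independently, the map
$-I$ conjugates both, and a diagonal reflection exchanges them. Hence
$\dot A_j$ is a real multiple of $A_j$, and
\begin{equation}\label{eq:nf}
\begin{aligned}
\nu\dot A_1&=A_1\big(\kappa(\chi-\chi_*)-\cb|A_1|^2-\cc|A_2|^2
+\cdots\big),\\
\nu\dot A_2&=A_2\big(\kappa(\chi-\chi_*)-\cb|A_2|^2-\cc|A_1|^2
+\cdots\big),
\end{aligned}
\end{equation}
with $\cb,\cc\in\R$ and $\kappa=E/\chi_*^2>0$. The phases are constant, so
this is a planar system for the moduli.

Along the lane curve $A_2=0$ and $\kappa(\chi-\chi_*)\sim\cb|A_1|^2$.
Along the spot curve $|A_1|=|A_2|$ and
$\kappa(\chi-\chi_*)\sim(\cb+\cc)|A_1|^2$. To leading order, the
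eigenvalues of the planar system are $|A_1|^2/\nu$ times
\[
\{-2\cb,\ \cb-\cc\}\ \text{ for lanes},\qquad
\{-2(\cb+\cc),\ -2(\cb-\cc)\}\ \text{ for spots}.
\]
Consequently, if for all small $\sigma_\theta$
\begin{equation}\label{eq:crit}
\begin{aligned}
&\cb>|\cc|, &&\text{then spots are selected;}\\
&\cc>\cb>0, &&\text{then lanes are selected.}
\end{aligned}
\end{equation}

To state the limits of $\cb$ and $\cc$, put $T=2\pi\tau=\eta s$ and
$\varrho=r^2$, and define
\begin{equation}\label{eq:defs}
\begin{aligned}
\Gamma&=(1+sT)\big((1+2s^2)T-s\big), &
\sg&=\varrho sT^2+\big(1+\tfrac\varrho2\big)T-2s,\\
\sx_1&=2-\frac sh+\frac{\varrho T}h, &
\sx_n&=\sx_1+2(n-1)(1-sT).
\end{aligned}
\end{equation}
We shall use the identities
\begin{equation}\label{eq:ids}
\varrho(1+2s^2)=\frac{1+\varrho^2}2,\qquad
\varrho s^2=\frac{(1-\varrho)^2}4,\qquad
\frac{1-\varrho}{1+\varrho}=\frac sh ,
\end{equation}
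which follow from $r^{\pm1}=h\mp s$. They imply
\begin{equation}\label{eq:g}
\tfrac14T(1+2sT)-\varrho\Gamma=-\tfrac12\varrho\,\sg .
\end{equation}

\begin{prop}\label{prop:coef}
Let $I_1=-\varrho^2\sx_1\sg$, and let $I_n=-2\Gamma\varrho^{2n}\sx_n/n$
for $n\ge2$. As $\sigma_\theta\to0$,
\[
\sigma_\theta\cb\to\frac{2\pi}{\lambda^2}\sum_{n\ge1}I_n,\qquad
\sigma_\theta\cc\to\frac{2\pi}{\lambda^2}\sum_{n\ge1}(-1)^nI_n .
\]
\end{prop}

\begin{proof}
Take $\chi=\chi_*$. Since \eqref{eq:nf} has no quadratic terms, the
quadratic part $\Psi$ of the center manifold solves
\[
\oL_{\chi_*}\Psi=\chi_*\partial_\theta(\oB[f_1]f_1).
\]
It has modes $\vn$ with $|\vn|\in\{0,\sqrt2,2\}$. After an integration by
parts, the cubic part of $\nu\dot A_1$ is
\begin{equation}\label{eq:cubic}
\chi_*\iint w'\,\big(\oB[f_1]\Psi+\oB[\Psi]f_1\big)
e^{-2\pi ix_1}\,\dd x\,\dd\theta .
\end{equation}

On a mode $\vn\neq0$, formula \eqref{eq:modes} shows that the solution of
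$\oL_{\chi_*}u=g$ is
\[
u=-\sM^{-1}g-\frac{\chi_*}{E_\vn(1-\chi_*/\chi^\vn)}\,U_\vn\int\sM^{-1}g,
\]
where $\sM$ and $E_\vn$ refer to that mode. By \eqref{eq:conv}, $w$ and
the functions $U_\vn$ involved are bounded in $H^1$ as
$\sigma_\theta\to0$. With Lemma~\ref{lem:first}, it follows that the
nonzero modes of $\Psi$ are bounded in $L^2$. They contribute $O(1)$ to
$\cb$ and $\cc$.

By \eqref{eq:Dchi}, $\chi_*\oB[\varphi_{\ve_1}]=\beta e^{2\pi ix_1}$. The
function $\Real(\bar\beta U)$ is odd, so it has a periodic primitive
$\mathcal W$ with zero mean. Solving the equation for the mode $0$ of
$\Psi$ gives
\[
\Psi_0=\frac2{\sigma_\theta}\Big(|A_1|^2\,\mathcal W(\theta)
+|A_2|^2\,\mathcal W\big(\theta-\tfrac\pi2\big)\Big).
\]
As $\oB[\Psi_0]=0$, this mode contributes $A_1\int w'\beta\Psi_0$ to
\eqref{eq:cubic}. Since $\cb$ and $\cc$ are real, we conclude that
\begin{equation}\label{eq:bc}
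\begin{aligned}
\sigma_\theta\cb&=-2\int\Real(w'\beta)\,\mathcal W(\theta)\,\dd\theta
+O(\sigma_\theta),\\
\sigma_\theta\cc&=-2\int\Real(w'\beta)\,
\mathcal W\big(\theta-\tfrac\pi2\big)\,\dd\theta+O(\sigma_\theta).
\end{aligned}
\end{equation}
These integrals converge by \eqref{eq:conv}. Their limits are computed in
Appendix~\ref{app:int}.
\end{proof}

\subsection{Exchange of stability}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Lemma~\ref{lem:first} applies in all three cases, if we take $s_0\ge2$ in
(c). By Proposition~\ref{prop:coef}, for small $\sigma_\theta$ the numbers
$\cb$, $\cb+\cc$ and $\cb-\cc$ have the signs of the sums of $I_n$ over
all $n$, even $n$ and odd $n$, provided these sums are nonzero. It remains
to check \eqref{eq:crit}.

\emph{Case (a).} Here $T<s/(1+2s^2)$, so $\Gamma<0$ and $sT<1$. Hence
$\sx_n>0$ for all $n$, and $\sg<0$ by \eqref{eq:g}. All the $I_n$ are
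positive, and therefore $\cb>|\cc|$.

\emph{Case (b).} Now $s\geq2$ and $\eta\geq2$. We have
$\varrho\le1/(4s^2)\le\frac1{16}$, and $\frac15<\varrho s^2<\frac14$ by
\eqref{eq:ids}. From \eqref{eq:defs},
\begin{gather*}
\frac{\varrho T}h\le\sx_1\le2-\frac2{\sqrt5}+\frac\eta{16}
\le\frac23\eta,\\
\varrho sT^2\le\sg\le T\Big(\frac\eta4+\frac{33}{32}-\frac2\eta\Big)
\le\frac12\eta T,\\
2s^3T^2\le\Gamma\le(1+sT)(1+2s^2)T .
\end{gather*}
In the second line we used $\eta/4+2/\eta\geq\sqrt2$. Since $sT=\eta s^2$,
we also have, for $n\ge2$,
\[
\tfrac32\eta s^2\le-\sx_2\le-\sx_n\le2n(sT-1).
\]
So $I_1<0$ and $0<I_n\le4(1+2s^2)s^2T^3\varrho^{2n}$ for $n\ge2$. Using
\eqref{eq:ids}, we obtain
\[
\sum_{n\ge3\text{ odd}}I_n
\le\frac{4(1+2s^2)s^2T^3\varrho^6}{1-\varrho^4}
=\frac{s}{2h}\varrho^4T^3<\frac sh\varrho^4T^3\le-I_1 .
\]
Thus $\cc>\cb$. Next,
\[
I_2=-\Gamma\varrho^4\sx_2\ge3(\varrho s^2)^2s^2\,\varrho^2\eta^2T
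\ge\tfrac{12}{25}\varrho^2\eta^2T>\tfrac13\varrho^2\eta^2T\ge-I_1 .
\]
Thus $\cb>0$.

\emph{Case (c).} Fix $\eta>0$ and let $s\to\infty$. Then
$\varrho\sim1/(4s^2)$, $\Gamma\sim2\eta^2s^5$, $\sx_1\to1$ and
$\sg/s\to\eta^2/4+\eta-2$. Also $\sx_n=-2(n-1)\eta s^2+O(n)$. Hence
\[
I_1=\frac{8-4\eta-\eta^2+o(1)}{64s^3},\qquad
I_2=\frac{\eta^3+o(1)}{64s},\qquad\sum_{n\ge3}|I_n|=O(s^{-5}).
\]
For large $s$, and then small $\sigma_\theta$, both $\cb$ and $\cc$ are
positive and $\cb-\cc$ has the sign of $8-4\eta-\eta^2$. The positive root
of this polynomial is $\eta_*$.
\end{proof}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\section{Sign of the Continued Fraction}\label{app:sign}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
The first inequality is Brune's sector property of positive real functions
\cite{Bru}. The sector $\{u\neq0:|\arg u|\le\arg z\}$ contains every $d_n$
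and is closed under sums, inversion and positive multiples. So it contains
every $t_n^N$ with $n\leq N$, and hence $t_2$. Therefore
$0\le\arg(zt_2)<\pi$.

For the second inequality, divide $z$, $\sigma_\theta$ and $t_n$ by $a$,
so that we may assume $a=1$. Write
\[
z=p+i\omega,\qquad e_n=p+\sigma_\theta n^2,\qquad
w_{n-1}\bar w_n=J_n+i\omega K_n .
\]
Since $\Imag t_2=-\omega K_2/|w_1|^2$, we must show that $K_2\ge0$.

\emph{Step 1: a recursion for $K_n$.}
We start from $w_{n-1}-w_{n+1}=(e_n+i\omega)w_n$. Multiply by $\bar w_n$
and take imaginary parts. Then multiply instead by
$\bar w_{n-1}+\bar w_{n+1}$ and take real parts. For $n\geq1$ this gives
\begin{align*}
|w_n|^2&=K_n+K_{n+1},\\
|w_{n-1}|^2-|w_{n+1}|^2&=e_n(J_n+J_{n+1})+\omega^2(K_n-K_{n+1}).
\end{align*}
Hence, for $n\ge2$,
\begin{equation}\label{eq:K}
K_{n-1}+(1-\omega^2)(K_n-K_{n+1})-K_{n+2}=e_n(J_n+J_{n+1}).
\end{equation}

\emph{Step 2: solving the recursion.}
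Define $u_j$ by $u_0=0$, $u_1=1$ and $u_{j+1}+u_{j-1}=\omega u_j$, and put
$G_j=u_ju_{j+1}/\omega$. Then $G_{-1}=G_0=0$, $G_1=1$, and
\[
G_j+G_{j-1}=u_j^2,\qquad u_{j+1}^2-u_{j-1}^2=\omega^2(G_j-G_{j-1}).
\]
It follows that $G_{j+1}+(1-\omega^2)(G_j-G_{j-1})-G_{j-2}=0$ for $j\ge1$.

Multiply \eqref{eq:K} by $G_{n-2}$ and sum over $n\ge3$. All series
converge absolutely, because $G_j$ grows at most exponentially. On the
left only $K_2$ remains. On the right we substitute \eqref{eq:J}, and get
\[
K_2=\sum_{M\ge1}\kappa_M\,e_{M+2}|w_{M+2}|^2,\qquad
\kappa_M=2\sum_{m=1}^{M-1}e_{m+2}G_m+e_{M+2}G_M .
\]
Now insert $G_m=\sum_{j=1}^m(-1)^{m-j}u_j^2$. The sums over $m$ telescope,
since $2(m+2)^2=(m+1)(m+2)+(m+2)(m+3)$. The result is
\[
\kappa_M=\sum_{j=1}^M(p+\sigma_\theta c_j)u_j^2,\qquad
c_j=(j+1)(j+2)+(-1)^{M-j}(M+2).
\]
It remains to show that $\sum_{j=1}^Mc_ju_j^2\ge0$ for every $M$.

\emph{Step 3: positivity.}
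We have $c_j\ge j^2+3j-M\ge4j-M$, so $c_j$ can be negative only if
$j<M/4$. For such $j$,
\[
u_j^2\le2u_M^2+2u_{M-j}^2 .
\]
Indeed, if $\omega=2\cos\alpha<2$, then $u_j=\sin(j\alpha)/\sin\alpha$ and
$|\sin j\alpha|\le|\sin M\alpha|+|\sin(M-j)\alpha|$. If $\omega\ge2$, then
$u_j$ is positive and increasing. Since
$\sum_{1\le j<M/4}(M-4j)\le M^2/8$, the negative terms have total size at
most
\[
\sum_{1\le j<M/4}(M-4j)u_j^2\le\frac{M^2}4u_M^2
+2M\sum_{1\le j<M/4}u_{M-j}^2 .
\]
They are absorbed by the terms of index greater than $3M/4$, because
$c_M\ge M^2$ and $c_{M-j}\ge3M-4j>2M$ for $j<M/4$.
\end{proof}

\section{Analysis of Integral Quantities}\label{app:int}

We compute the limits in \eqref{eq:bc}. Write $\xi=\cos\theta$, so that
$\beta=2\pi\sin\theta\,(T\xi-i)$. By \eqref{eq:conv},
\[
w\to\frac1{2\pi\lambda(s+i\xi)},\qquad
U\to\frac{i\xi-T(2\xi^2-1)}{2\pi\lambda(s+i\xi)}\qquad\text{in }H^1 .
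\]
Therefore $\lambda\Real(w'\beta)\to\mathsf X$ and
$\lambda\mathcal W\to\mathsf W$ in $L^2$, where $\mathsf W$ has zero mean
and
\begin{align*}
\mathsf X&=\Real\frac{\sin^2\theta\,(1+iT\xi)}{(s+i\xi)^2}
=\Real\Big(T\,\frac{\sin^2\theta}{s+i\xi}
+(1-sT)\frac{\sin^2\theta}{(s+i\xi)^2}\Big),\\
\mathsf W'&=\sin\theta\,
\Real\frac{(T\xi+i)\big(i\xi-T(2\xi^2-1)\big)}{s+i\xi}
=\xi\sin\theta\Big(\frac{\Gamma}{s^2+\xi^2}-T(1+2sT)\Big).
\end{align*}
Both $\mathsf X$ and $\mathsf W$ are even and $\pi$-periodic. Let
$\mathsf X_n$ and $\mathsf W_n$ be their coefficients of $\cos2n\theta$,
for $n\ge1$.

We have
\[
\frac{\sin^2\theta}{s+i\xi}=\frac{h^2}{s+i\xi}-s+i\xi .
\]
By \eqref{eq:poisson}, the coefficient of $\cos2n\theta$ in this function
is $2h(-\varrho)^n$. Apply $-\partial_s$, using $\partial_sh=s/h$ and
$\partial_sr=-r/h$. The coefficient in $\sin^2\theta/(s+i\xi)^2$ is then
$2(-\varrho)^n(2n-s/h)$. Since $h-2s+s^2/h=\varrho/h$, we obtain
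\[
\mathsf X_n=2(-\varrho)^n\Big(Th+(1-sT)\Big(2n-\frac sh\Big)\Big)
=2(-\varrho)^n\sx_n .
\]

Up to an additive constant,
$\mathsf W=\frac12T(1+2sT)\xi^2-\frac12\Gamma\log(s^2+\xi^2)$. Moreover
$s^2+\xi^2=|1+\varrho e^{2i\theta}|^2/(4\varrho)$. Expanding the logarithm
and using \eqref{eq:g} gives
\[
\mathsf W_1=\tfrac14T(1+2sT)-\varrho\Gamma=-\tfrac12\varrho\,\sg,\qquad
\mathsf W_n=\Gamma\frac{(-\varrho)^n}{n}\quad(n\ge2).
\]
Thus $I_n=-\mathsf X_n\mathsf W_n$ for every $n\geq1$. By Parseval's
identity,
\[
\int\mathsf X\,\mathsf W\,\dd\theta=-\pi\sum_{n\geq1} I_n,\qquad
\int\mathsf X(\theta)\,\mathsf W\big(\theta-\tfrac\pi2\big)\,\dd\theta
=-\pi\sum_{n\geq1}(-1)^nI_n .
\]
Together with \eqref{eq:bc}, this completes the proof of
Proposition~\ref{prop:coef}.

\end{document}
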